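\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\pack}[2]{\mathrm{O}^{\le}_{#1,#2}}
\newcommand{\parti}[2]{\mathrm{O}^{=}_{#1,#2}}
\newcommand{\E}[2]{\mathrm{E}_{#1,#2}}
\newcommand{\stall}[3]{\langle #1;#2,#3\rangle}
\DeclareMathOperator{\xc}{xc}

\title[The extension complexity of orbitopes]{The Extension Complexity of Packing and Partitioning Orbitopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading term of the extension complexity of packing and partitioning orbitopes for the full symmetric group. If the packing orbitope of $p\times q$-matrices has dimension~$N$, then it has an extended formulation with at most $\frac{10}{3}N$ inequalities, and it has none with fewer than $\frac{10}{3}N-15p$. The ratio of extension complexity to dimension thus tends to $10/3$ as $q\to\infty$, uniformly in $p\ge q$, and the same holds for partitioning orbitopes. This improves on the formulation of Faenza and Kaibel, which has about $4N$ inequalities, and shows that no further constant factor can be gained.
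\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many integer programs distribute $p$ items among $q$ interchangeable classes, as in graph coloring or graph partitioning. Renaming the classes produces a large number of equivalent solutions. A standard remedy is to admit only those assignment matrices whose columns are sorted. Kaibel and Pfetsch~\cite{KP08} introduced orbitopes in order to study this restriction polyhedrally.

Consider the 0/1-matrices with $p$ rows and $q\le p$ lexicographically non-increasing columns. The convex hull of those with all row sums at most one is the \emph{packing orbitope} $\pack{p}{q}$, and the convex hull of those with all row sums equal to one is the \emph{partitioning orbitope} $\parti{p}{q}$. The dimension of $\pack{p}{q}$ is
\[
   N=pq-\tfrac12q(q-1)\,.
\]
Complete linear descriptions of both polytopes are given in~\cite{KP08}. They involve the exponentially many \emph{shifted-column inequalities} (\emph{SCIs}).

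Additional variables allow much shorter descriptions. An \emph{extended formulation} of a polytope~$P$ is a system of linear equations and inequalities whose solution set has $P$ as an affine image. Its \emph{size} is the number of inequalities, and the minimum size is the \emph{extension complexity} $\xc(P)$. Faenza and Kaibel~\cite{FK09} obtained an extended formulation of $\pack{p}{q}$ from flows in an acyclic digraph. Its most compact version~\cite[Sect.~3.3]{FK09} has $2N$ variables, $4N+p-q+1$ inequalities, and $10N+O(p)$ nonzero coefficients. Later work treats related polytopes, among them full orbitopes~\cite{KL10}, orbitopes with constraints on the column sums~\cite{HPS17}, and polytopes for more general symmetries~\cite{HP19}. For $\pack{p}{q}$ and $\parti{p}{q}$ themselves, we know of no formulation that improves on the constant~$4$, and of no lower bound with a leading term larger than the dimension.

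We close the gap between these two leading terms by proving
\begin{equation}\label{eq:main}
   \tfrac{10}{3}N-15p\ \le\ \xc(\pack{p}{q})\ =\ \xc(\parti{p+1}{q+1})\ \le\ \tfrac{10}{3}N
\end{equation}
for all $p\ge q\ge1$. The upper bound comes from an explicit system with $2N$ variables and at most $\frac{28}{3}N$ nonzero coefficients, all of them $\pm1$. The lower bound applies to arbitrary extended formulations.

The construction starts from the variables of Faenza and Kaibel and keeps two of their four large families of inequalities. The third is replaced by nonnegativity constraints. In place of the fourth we use new inequalities, each of which serves three adjacent columns. These are not valid for the polytope of~\cite{FK09}. However, if they are placed on every third antidiagonal, then the vertices of the orbitope can be lifted in a different way so as to satisfy them. The lower bound uses fooling sets, the method by which Fiorini, Kaibel, Pashkovich, and Theis~\cite{FKPT13} determined the extension complexities of cubes and Birkhoff polytopes.

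In Sect.~\ref{sec:setup} we split the slack of an SCI into local terms. Both bounds rest on this decomposition. Sect.~\ref{sec:ext} contains the new formulation for the packing case (Thm.~\ref{thm:ext}), its transfer to the partitioning case (Cor.~\ref{cor:part}), and its sparse version (Cor.~\ref{cor:sparse}). In Sect.~\ref{sec:lower} we prove the lower bound (Thm.~\ref{thm:lower}). Sect.~\ref{sec:remarks} discusses what remains open.

\section{The Setup}\label{sec:setup}

Fix $p\ge q\ge1$. We write $[n]=\{1,\dots,n\}$ and $q(i)=\min\{i,q\}$, and we let $\chi(\cdot)\in\{0,1\}$ denote the truth value of a statement. All congruences are modulo~$3$. Let
\[
   \I=\{(i,j): i\in[p],\ j\in[q(i)]\}
   \quad\text{and}\quad
   \J=\{(i,j)\in\I: j<q(i)\}\,.
\]
Then $|\I|=N$ and $|\J|=N-p$. For $(i,j)\in\J$, both $(i-1,j)$ and $(i,j+1)$ belong to~$\I$.

We encode a 0/1-matrix~$x$ with row sums at most one by the word $u\in\{0,\dots,q\}^p$ with $x_{ij}=\chi(u_i=j)$ for all $i\in[p]$, $j\in[q]$. Put $m_0=0$ and $m_i=\max\{u_1,\dots,u_i\}$. The columns of~$x$ are sorted if and only if
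\begin{equation}\label{eq:growth}
   u_i\le m_{i-1}+1\quad\text{for all }i\in[p]\,.
\end{equation}
From now on, a \emph{word} is one that satisfies~\eqref{eq:growth}, so that words correspond to vertices of~$\pack{p}{q}$. As $u_i\le q(i)$, we regard $\pack{p}{q}$ as a subset of~$\R^{\I}$. For $x\in\R^\I$ and $(i,j)\in\I$ we abbreviate
\[
   z_{ij}=x_{ij}+x_{i,j+1}+\dots+x_{i,q(i)}\,.
\]

A \emph{path}~$\Gamma$ is a sequence of positions $(i,g_i)\in\J$, $i=\ell+1,\dots,r$, where $1\le\ell<r\le p$, with
\[
   g_{\ell+1}=\ell
   \quad\text{and}\quad
   g_{i+1}-g_i\in\{0,1\}\quad\text{for }\ell<i<r\,.
\]
A position $(i,g_i)$ with $i<r$ is \emph{vertical} if $g_{i+1}=g_i$, and \emph{diagonal} otherwise. The position $(r,g_r)$ is \emph{terminal}. The SCI of~$\Gamma$ is $\sigma_\Gamma(x)\ge0$, where
\[
   \sigma_\Gamma(x)=x_{\ell\ell}+\sum_{(i,j)\text{ vertical}}x_{ij}\ -\ z_{r,g_r+1}\,.
\]
(In the notation of~\cite{FK09}, this inequality belongs to the directed path with nodes $(i-1,g_i)$.) We use the following description, for which a second proof is given in~\cite[Sect.~4]{FK09}.

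\begin{theorem}[Kaibel and Pfetsch~{\cite[Prop.~13]{KP08}}]\label{thm:KP}
A point $x\in\R^\I$ lies in $\pack{p}{q}$ if and only if $x\ge0$, $z_{i1}\le1$ for all $i\in[p]$, and $\sigma_\Gamma(x)\ge0$ for all paths~$\Gamma$.
\end{theorem}

With additional variables $w\in\R^\I$, we define for $(i,j)\in\J$ the linear forms
\begin{align*}
   b_{ij}&=w_{i-1,j}-w_{i,j+1}\,,\\
   c_{ij}&=w_{i-1,j}+x_{ij}-w_{ij}\,,\\
   d_{ij}&=w_{i-1,j}-z_{i,j+1}\,,
\end{align*}
and for $(i,j)\in\I$ the form $e_{ij}=w_{ij}-z_{ij}$. They satisfy
\begin{equation}\label{eq:de}
   d_{ij}=c_{ij}+e_{ij}=b_{ij}+e_{i,j+1}\quad\text{for all }(i,j)\in\J\,.
\end{equation}
The inequalities $b\ge0$, $c\ge0$, and $e\ge0$ occur in the system of~\cite[Sect.~3.3]{FK09}. The next lemma reads~$w$ as a potential for a shortest path problem, as is customary when a separation algorithm is turned into an extended formulation~\cite{Mar91}.

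\begin{lemma}\label{lem:telescope}
Let $x,w\in\R^\I$ with $w_{jj}=x_{jj}$ for all $j\in[q]$. Then every path~$\Gamma$ with terminal position $(r,g_r)$ satisfies
\[
   \sigma_\Gamma(x)=\sum_{(i,j)\text{ \rm diagonal}}b_{ij}+\sum_{(i,j)\text{ \rm vertical}}c_{ij}\ +\ d_{r,g_r}\,.
\]
\end{lemma}

\begin{proof}
Put $\omega_i=w_{i-1,g_i}$. On the right-hand side, a diagonal position in row~$i$ contributes $\omega_i-\omega_{i+1}$, a vertical one contributes $\omega_i-\omega_{i+1}+x_{i,g_i}$, and the terminal one contributes $\omega_r-z_{r,g_r+1}$. The sum telescopes, and $\omega_{\ell+1}=w_{\ell\ell}=x_{\ell\ell}$.
\end{proof}

Faenza and Kaibel lift the vertex~$x$ with word~$u$ to the point $(x,\bar w)$ with
\[
   \bar w_{ij}=\chi(m_i\ge j)\,.
\]
We mark the values of linear forms at this point by a bar.

\begin{lemma}\label{lem:values}
For every word we have $\bar w_{jj}=x_{jj}$ for all $j\in[q]$, $\bar e\ge0$, and, for all $(i,j)\in\J$,
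\[
   \bar b_{ij}=\chi(u_i\le j=m_{i-1})\,,\quad
   \bar c_{ij}=\chi(u_i=j\le m_{i-1})\,,\quad
   \bar d_{ij}=\chi(u_i\le j\le m_{i-1})\,.
\]
\end{lemma}

\begin{proof}
The first claim follows from $m_{j-1}\le j-1$ and $u_j\le j$, and the second one from $z_{ij}=\chi(u_i\ge j)$ and $u_i\le m_i$.

Let $(i,j)\in\J$. If $m_{i-1}<j$, then $u_i\le m_i\le j$ by~\eqref{eq:growth}, and $m_i=j$ holds exactly if $u_i=j$. So all three forms vanish. If $m_{i-1}\ge j$, then $\bar w_{i-1,j}=\bar w_{ij}=1$. This gives $\bar b_{ij}=\chi(m_i\le j)$, $\bar c_{ij}=\chi(u_i=j)$, and $\bar d_{ij}=\chi(u_i\le j)$, in agreement with the claim.
\end{proof}

\section{Extended formulations}\label{sec:ext}

\subsection{The packing case}

By Lemma~\ref{lem:telescope}, the SCIs follow from $b,c,d\ge0$. We will impose $b\ge0$ and $c\ge0$ explicitly and deduce $d\ge0$ from about $N/3$ further inequalities. For $(i,j)\in\J$ let
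\[
   t_{ij}=d_{ij}-b_{ij}-c_{ij}=w_{ij}+w_{i,j+1}-w_{i-1,j}-z_{ij}\,.
\]
From~\eqref{eq:de} we get
\begin{equation}\label{eq:et}
   e_{ij}=t_{ij}+b_{ij}\quad\text{and}\quad e_{i,j+1}=t_{ij}+c_{ij}\,.
\end{equation}
The forms~$t_{ij}$ will be used on the set
\[
   \K=\{(i,j)\in\I: i+j\equiv0,\ j\le q(i)-2\}\subseteq\J\,,
\]
and the two ends of each row are handled by the set
\[
   \Lb=\{(i,j)\in\I: i+j\equiv0,\ j\ge q(i)-1\}\cup\{(i,1): i\in[p],\ i\equiv0\}\,.
\]
Let $\E{p}{q}$ be the polyhedron of all $(x,w)\in\R^\I\times\R^\I$ that satisfy
\begin{align}
   w_{jj}&=x_{jj} &&\text{for }j\in[q]\,,\label{ef:diag}\\
   x_{ij}&\ge0 &&\text{for }(i,j)\in\I\,,\label{ef:nonneg}\\
   z_{i1}&\le1 &&\text{for }i\in[p]\,,\label{ef:row}\\
   w_{i,j+1}&\le w_{i-1,j} &&\text{for }(i,j)\in\J\,,\label{ef:b}\\
   w_{ij}&\le w_{i-1,j}+x_{ij} &&\text{for }(i,j)\in\J\,,\label{ef:c}\\
   z_{ij}+w_{i-1,j}&\le w_{ij}+w_{i,j+1} &&\text{for }(i,j)\in\K\,,\label{ef:t}\\
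   z_{ij}&\le w_{ij} &&\text{for }(i,j)\in\Lb\,.\label{ef:e}
\end{align}
The last four lines say $b_{ij}\ge0$, $c_{ij}\ge0$, $t_{ij}\ge0$, and $e_{ij}\ge0$, respectively.

\begin{theorem}\label{thm:ext}
The projection $(x,w)\mapsto x$ maps $\E{p}{q}$ onto $\pack{p}{q}$, and the system \eqref{ef:diag}--\eqref{ef:e} has at most $\frac{10}{3}N$ inequalities.
\end{theorem}

The main point is to lift the vertices. Lemma~\ref{lem:values} yields
\begin{equation}\label{eq:tbar}
   \bar t_{ij}=\chi(u_i<j<m_{i-1})-\chi(u_i=j=m_{i-1})\,,
\end{equation}
so $(x,\bar w)$ may violate~\eqref{ef:t}. The choice of~$\K$ allows us to repair all violations simultaneously.

\begin{lemma}\label{lem:lift}
For every vertex~$x$ of $\pack{p}{q}$ there is some $w\in\{0,1\}^\I$ with $(x,w)\in\E{p}{q}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $u$ be the word of~$x$. Set $\delta_{ij}=1$ if $(i,j)\in\K$ and $u_i=j=m_{i-1}$, and set $\delta_{ij}=0$ for all other pairs of integers. Define
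\[
   w_{ij}=\bar w_{ij}-\delta_{i+1,j}\quad\text{for all }(i,j)\in\I\,.
\]
If $\delta_{i+1,j}=1$, then $m_i=j$ and thus $\bar w_{ij}=1$. Hence $w$ is a 0/1-vector. By the definition of~$\K$,
\begin{equation}\label{eq:changed}
   w_{ij}\ne\bar w_{ij}\quad\Longrightarrow\quad i+j\equiv2\ \text{ and }\ j<i\,.
\end{equation}

Inequalities \eqref{ef:nonneg} and~\eqref{ef:row} hold for every vertex. Each $(i,j)\in\Lb$ has $i+j\not\equiv2$. Therefore, by~\eqref{eq:changed}, the constraints \eqref{ef:diag} and~\eqref{ef:e} involve only unchanged entries of~$\bar w$, and they hold by Lemma~\ref{lem:values}.

For $(i,j)\in\J$, the values at $(x,w)$ are
\[
   b_{ij}=\bar b_{ij}-\delta_{ij}+\delta_{i+1,j+1}
   \quad\text{and}\quad
   c_{ij}=\bar c_{ij}-\delta_{ij}+\delta_{i+1,j}\,.
\]
Lemma~\ref{lem:values} gives $\bar b_{ij}\ge\delta_{ij}$ and $\bar c_{ij}\ge\delta_{ij}$, which proves \eqref{ef:b} and~\eqref{ef:c}.

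Finally, let $(i,j)\in\K$. By~\eqref{eq:changed}, the entries at $(i,j)$ and $(i,j+1)$ are unchanged. Hence $t_{ij}=\bar t_{ij}+\delta_{ij}$, which is nonnegative by~\eqref{eq:tbar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Lemma~\ref{lem:lift} and convexity, the projection of $\E{p}{q}$ contains $\pack{p}{q}$.

For the reverse inclusion let $(x,w)\in\E{p}{q}$. We first note that
\begin{equation}\label{eq:ezero}
   e_{ij}\ge0\quad\text{for all }(i,j)\in\I\text{ with }i+j\equiv0\,.
\end{equation}
Indeed, such a position lies in~$\Lb$, where~\eqref{ef:e} applies, or in~$\K$, where $e_{ij}=t_{ij}+b_{ij}\ge0$ by~\eqref{eq:et}. Next we show $d_{ij}\ge0$ for every $(i,j)\in\J$. In view of~\eqref{eq:de} and $b,c\ge0$, it is enough that one of $e_{ij}$ and $e_{i,j+1}$ is nonnegative.
\begin{itemize}
\item If $i+j\equiv0$ or $i+j\equiv2$, this follows from~\eqref{eq:ezero}.
\item If $i+j\equiv1$ and $j=1$, then $(i,j)\in\Lb$, so $e_{ij}\ge0$.
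\item If $i+j\equiv1$ and $j\ge2$, then $(i,j-1)\in\K$, because $j\le q(i)-1$. So \eqref{eq:et} gives $e_{ij}=t_{i,j-1}+c_{i,j-1}\ge0$.
\end{itemize}
Thus $b,c,d\ge0$, and $x$ satisfies all SCIs by Lemma~\ref{lem:telescope}. Together with \eqref{ef:nonneg} and~\eqref{ef:row}, Theorem~\ref{thm:KP} yields $x\in\pack{p}{q}$.

It remains to count. The number of elements of $\K\cup\Lb$ in row~$i$ equals the number of $j\in\{0,1,\dots,q(i)\}$ with $i+j\equiv0$, where $j=0$ accounts for the element $(i,1)$ in the case $i\equiv0$. This number is at most $q(i)/3+1$. As $\K$ and $\Lb$ are disjoint,
\begin{equation}\label{eq:KL}
   |\K|+|\Lb|\le N/3+p\,.
\end{equation}
So there are at most $N+p+2(N-p)+N/3+p=\frac{10}{3}N$ inequalities.
\end{proof}

\subsection{The partitioning case}

The vertices of a partitioning orbitope correspond to the words without the letter~$0$. By~\eqref{eq:growth}, the map
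\[
   (u_1,\dots,u_p)\mapsto(1,u_1+1,\dots,u_p+1)
\]
is a bijection from the vertices of $\pack{p}{q}$ to those of $\parti{p+1}{q+1}$. In terms of matrices, it prepends the column with entries $1-z_{i1}$ and then the row $(1,0,\dots,0)$. This is an injective affine map, so the two polytopes are affinely isomorphic, as observed in~\cite{KP08}.

\begin{corollary}\label{cor:part}
The system \eqref{ef:diag}--\eqref{ef:e} is an extended formulation of $\parti{p+1}{q+1}$ as well, and $\xc(\parti{p+1}{q+1})=\xc(\pack{p}{q})\le\frac{10}{3}N$.
\end{corollary}

\subsection{The number of variables and nonzero elements}

As in~\cite{FK09}, we may take the $z_{ij}$ as variables and substitute $x_{ij}=z_{ij}-z_{i,j+1}$, where $z_{i,q(i)+1}=0$. Then \eqref{ef:diag} has $2q$ nonzero coefficients, \eqref{ef:nonneg} and~\eqref{ef:row} together have~$2N$, and \eqref{ef:b} and~\eqref{ef:c} together have $6(N-p)$. By~\eqref{eq:KL}, there are at most $4(N/3+p)$ in \eqref{ef:t} and~\eqref{ef:e}. The total is at most $\frac{28}{3}N-2p+2q\le\frac{28}{3}N$.

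\begin{corollary}\label{cor:sparse}
The orbitopes $\pack{p}{q}$ and $\parti{p+1}{q+1}$ have an extended formulation with $2N$ variables, $q$ equations, at most $\frac{10}{3}N$ inequalities, and at most $\frac{28}{3}N$ nonzero coefficients, each of which is $\pm1$.
\end{corollary}

\section{The lower bound}\label{sec:lower}

We now show that the constant in Theorem~\ref{thm:ext} is best possible.

\begin{theorem}\label{thm:lower}
For all $p\ge q\ge1$ we have $\xc(\pack{p}{q})\ge\frac{10}{3}N-8p-7q$.
\end{theorem}

The tool is the fooling set bound, a consequence of Yannakakis' factorization theorem~\cite{Yan91}; see~\cite{FKPT13}.

\begin{lemma}[Fooling set bound]\label{lem:fooling}
Let $P$ be a polytope of positive dimension, let $f_1,\dots,f_n$ be affine functions that are nonnegative on~$P$, and let $v_1,\dots,v_n$ be vertices of~$P$. If $f_\alpha(v_\alpha)>0$ for all~$\alpha$ and $f_\alpha(v_\beta)f_\beta(v_\alpha)=0$ for all $\alpha\ne\beta$, then $\xc(P)\ge n$.
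\end{lemma}

In order to apply it, we need to know when an SCI is strict at a vertex. We say that a word has the \emph{stall} $\stall{i}{a}{m}$ if $a=u_i\le m_{i-1}=m$. This stall \emph{meets} a path if the path has a position $(i,g)$ in row~$i$ that is
\begin{itemize}
\item vertical with $g=a$, or
\item diagonal with $g=m$, or
\item terminal with $a\le g\le m$.
\end{itemize}
A stall is \emph{trivial} if $a=m=0$ or $a=m=q$. Trivial stalls meet no path, since paths use only the columns $1,\dots,q-1$. Lemmas~\ref{lem:telescope} and~\ref{lem:values} now give the following criterion.

\begin{rem}\label{rem:meet}
A vertex $x$ of $\pack{p}{q}$ satisfies $\sigma_\Gamma(x)>0$ if and only if some nontrivial stall of its word meets~$\Gamma$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct four families of pairs, each pair consisting of a word and a valid inequality. For every $i$ with $1\le i\le p-2$ there are pairs
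\[
\begin{array}{ll@{\qquad}ll}
   A_{ij}&\text{for }1\le j\le q(i)-1\,, & C_{ij}&\text{for }2\le j\le q(i)-2\,,\\[2pt]
   B_{ij}&\text{for }1\le j\le q(i)-3\,, & D_{ij}&\text{for }2\le j\le q(i)-1,\ j\equiv2\,.
\end{array}
\]
We call $j$ the \emph{column} of the pair. For fixed~$i$, the number of pairs is at least
\[
   (q(i)-1)+2(q(i)-3)+\lfloor q(i)/3\rfloor\ \ge\ \tfrac{10}{3}q(i)-8\,.
\]
Since $\sum_{i\le p-2}q(i)\ge N-2q$, there are at least $\frac{10}{3}N-8p-7q$ pairs in total.

Each word is specified by a prefix and is continued to length~$p$ by the rule $u_k=\min\{m_{k-1}+1,q\}$. The continuation creates only trivial stalls. With $0^n$ denoting $n$ zeros, the words are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
   &\text{prefix}&\text{nontrivial stalls}\\\hline
   A_{ij}&0^{i-j},1,2,\dots,j,0&\stall{i+1}{0}{j}\\
   B_{ij}&0^{i-j-2},1,2,\dots,j,0,0&\stall{i-1}{0}{j},\ \stall{i}{0}{j}\\
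   C_{ij}&0^{i-j-2},1,2,\dots,j+1,j&\stall{i}{j}{j+1}\\
   D_{ij}&q(1),q(2),\dots,q(i-1),j-2&\stall{i}{j-2}{q(i-1)}
\end{array}
\]
The inequality of $A_{ij}$ is $x_{ij}\ge0$. The inequalities of the other pairs are the SCIs of the following paths, which lie in~$\J$ by the choice of the index ranges.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
   &\text{vertical positions}&\text{diagonal positions}&\text{terminal}\\\hline
   B_{ij}&(k,j)\text{ for }j<k<i,&(i,j),\ (i+1,j+1)&(p,j+2)\\
         &(k,j+2)\text{ for }i+2\le k<p&&\\\hline
   C_{ij}&(k,j-1)\text{ for }j\le k\le i-2,&(i-1,j-1)&(p,j)\\
         &(k,j)\text{ for }i\le k<p&&\\\hline
   D_{ij}&(k,j)\text{ for }j<k<i&\text{none}&(i,j)
\end{array}
\]

We say that a pair $X$ \emph{hits} a pair~$Y$ if the word of~$X$ satisfies the inequality of~$Y$ strictly. Every pair hits itself. For $A_{ij}$ this holds because $u_i=j$. For $B_{ij}$, $C_{ij}$, and $D_{ij}$, the stall in row~$i$ meets the path at $(i,j)$, so Remark~\ref{rem:meet} applies. By Lemma~\ref{lem:fooling}, it remains to show that no two distinct pairs hit each other.

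We record four facts that can be read off the tables.
\begin{enumerate}
\item[(a)] A position $(i,g)$ can be vertical only for pairs $B_{kg}$, $B_{k,g-2}$, and $D_{kg}$ (for some~$k$), for $C_{kg}$ with $k\le i$, and for $C_{k,g+1}$ with $k\ge i+2$.
\item[(b)] A position $(i,g)$ can be diagonal only for $B_{ig}$, $B_{i-1,g-1}$, and $C_{i+1,g+1}$.
\item[(c)] All nontrivial stalls lie in rows $i<p$, and a position $(i,g)$ with $i<p$ can be terminal only for~$D_{ig}$.
\item[(d)] Stalls of $A$- and $B$-words meet no path at a vertical position, and stalls of $D$-words meet no path at a diagonal position.
\end{enumerate}
The first half of~(d) holds because paths avoid column~$0$. The second half holds because every diagonal position $(k,g)$ in the table has $g<q(k-1)$. Indeed, for $B_{ij}$ we have $j\le q(i)-3<q(i-1)$ and $j+1<q(i)$, and for $C_{ij}$ we have $j-1\le q(i)-3<q(i-2)$.

Applying Remark~\ref{rem:meet} and (a)--(d) to each stall, we obtain the following necessary conditions for the pair on the left to hit the pair on top.
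\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
   &B_{kl}&C_{kl}&D_{kl}\\\hline
   A_{ij}&(k,l)=(i+1,j),\text{ or}&(k,l)=(i+2,j+1)&k=i+1\\
         &(k,l)=(i,j-1)&&\\\hline
   B_{ij}&k<i,\text{ or }(k,l)=(i,j)&l=j+1&l\le j\\\hline
   C_{ij}&l\in\{j-2,j,j+1\}&l>j,\text{ or}&l=j,\text{ or}\\
         &&l=j\text{ and }k\le i&(k,l)=(i,j+1)\\\hline
   D_{ij}&l\in\{j-4,j-2\}&l=j-2,\text{ or}&k=i\text{ and }l\ge j\\
         &&l=j-1\text{ and }k\ge i+2&
\end{array}
\]
The last entry uses that, for $j\equiv2$, there are no $D$-pairs in the columns $j-2$ and $j-1$.

First consider two distinct pairs from the same family. For the families $B$, $C$, and~$D$, the condition in the table defines an antisymmetric relation, so the two pairs do not hit each other. In the word of $A_{ij}$, a letter $l\in[q-1]$ can occur only in row $l+i-j$ if $l\le j$, and only in row $l+i-j+1$ if $l>j$. Hence, if $A_{ij}$ hits $A_{kl}$, then
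\[
   k-l>i-j\,,\qquad\text{or}\qquad k-l=i-j\ \text{ and }\ l\le j\,.
\]
This relation is antisymmetric as well.

Now consider pairs from different families.
\begin{itemize}
\item Suppose $A_{ij}$ hits a pair~$Y$ of another family. Then $Y$ is $B_{i+1,j}$, $B_{i,j-1}$, $C_{i+2,j+1}$, or some $D_{i+1,l}$. The $i$-th letter of the word of~$Y$ is $0$, $0$, $j+1$, or $q(i)$, respectively. None of these equals~$j$, so $Y$ does not hit~$A_{ij}$.
\item Suppose $B_{ij}$ hits $C_{kl}$. Then $l=j+1$, so $C_{kl}$ hits $B$-pairs only in the columns $j-1$, $j+1$, and $j+2$.
\item Suppose $B_{ij}$ hits $D_{kl}$. Then $l\le j$, and $D_{kl}$ hits $B$-pairs only in columns smaller than~$l$.
\item Suppose $C_{ij}$ hits $D_{kl}$. If $l=j$, then $D_{kl}$ hits $C$-pairs only in columns smaller than~$j$. Otherwise $(k,l)=(i,j+1)$, and $D_{kl}$ hits $C_{i'j}$ only if $i'\ge i+2$.
\end{itemize}
In no case is the hit returned, which completes the proof.
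\end{proof}

Because of $q\le p$, Corollary~\ref{cor:part} and Theorem~\ref{thm:lower} prove~\eqref{eq:main}. Dividing by $N\ge p(q+1)/2$, we arrive at the following.

\begin{corollary}\label{cor:ratio}
Let $p\ge q\ge1$, and let $P$ be $\pack{p}{q}$ or $\parti{p+1}{q+1}$. Then
\[
   \frac{10}{3}-\frac{30}{q+1}\ \le\ \frac{\xc(P)}{\dim P}\ \le\ \frac{10}{3}\,.
\]
\end{corollary}

\section{Remarks}\label{sec:remarks}

The two proofs explain the constant $\frac{10}{3}=1+1+1+\frac13$ in the same way. The families $A$, $B$, and~$C$ of the fooling set correspond to the inequalities \eqref{ef:nonneg}, \eqref{ef:b}, and~\eqref{ef:c}, and the family~$D$ corresponds to~\eqref{ef:t}. Since a fooling set depends only on which vertices lie on which faces, Theorem~\ref{thm:lower} also holds for every polytope that is combinatorially equivalent to~$\pack{p}{q}$.

We have not determined the term of order~$p$ in $\xc(\pack{p}{q})$. Both constructions lose a bounded amount at the ends of each row, so~\eqref{eq:main} does not settle the growth rate in~$p$ when $q$ is fixed, and the lower bound is weak for small~$q$.

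The lifted polytope of Faenza and Kaibel is itself integral. We do not claim this for $\E{p}{q}$, and it is not needed: the projection is exactly the orbitope, so the variables~$w$ may be left continuous in an integer program. By Lemma~\ref{lem:lift} they may also be declared binary. Whether the smaller system shortens running times in branch-and-cut would have to be decided by experiments.

\end{document}
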